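\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\wt}{wt}
\title{Shorter synchronizing words for finite maximal codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A synchronizing finite maximal prefix code with maximum codeword length $k\ge2$ has a reset word of length at most $3(k-1)^2$, and such a word can be found in polynomial time. The best previous bound was $(k-1)(4k-5)$, and the best lower bound is $2(k-1)^2-1$. We show that this lower bound is the exact worst case for semaphore codes. We also remove the prefix hypothesis: every synchronizing finite maximal code has a synchronizing pair of total length less than $3k^2$.
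\end{abstract}

\section{Introduction}

Let $\Sigma$ be a finite alphabet with at least two letters. The \emph{height} of a finite code is the maximum length $k$ of its words. We always assume $k\ge2$.

The \emph{literal decoder} of a finite maximal prefix code $C$ has as states the proper prefixes of codewords. Its transitions are $q\cdot b=\eps$ if $qb\in C$, and $q\cdot b=qb$ otherwise. A \emph{reset word} sends all states to the same state. If one exists, $C$ is \emph{synchronizing}, and $s(C)$ denotes the least length of a reset word.

For an arbitrary (uniquely decipherable) code $X$, a \emph{synchronizing pair} is a pair $(x,y)\in X^*\times X^*$ such that, for all $u,v\in\Sigma^*$, the condition $uxyv\in X^*$ implies $ux,yv\in X^*$. The code is \emph{synchronizing} if it has such a pair. For finite maximal prefix codes the two notions agree; see \cite{BPR} for background.

\subsection*{Previous results}

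Chadha \cite{Chadha} proved that every synchronizing finite maximal prefix code satisfies
\[
 s(C)\le (k-1)(4k-5),
\]
with a polynomial-time construction. He showed that, for every $k$ and every alphabet, some code with word lengths $k-1$ and $k$ has $s(C)=2(k-1)^2-1$. He asked whether
\begin{equation}\label{eq:conj}
 s(C)\le 2(k-1)^2-1
\end{equation}
always holds. He proved \eqref{eq:conj} for codes with two consecutive word lengths, and for codes of height $k\ge3$ containing a power $a^r$ of a letter with $2r\le k+1$. The binary case was studied earlier by Biskup and Plandowski \cite{BP}; as I recall, they already proposed the value in \eqref{eq:conj}. There are also bounds in terms of the number of decoder states \cite{BBP,BS,Zhu}, but that number can be exponential in $k$.

For finite maximal codes that need not be prefix, Carpi and D'Alessandro \cite{CD} showed that an $O(k^2)$ bound on synchronizing pairs would follow from Restivo's conjecture on uncompletable words of arbitrary finite sets. Mika and Szyku\l a \cite{MS} refuted that conjecture with exponential examples. Chandelkar and Chadha \cite{CC} proved a quadratic bound for uncompletable words of codes, but the reduction in \cite{CD} passes through arbitrary finite sets. I know of no earlier bound on synchronizing pairs of finite maximal codes that is polynomial in $k$ alone.

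\subsection*{New results}

\begin{theorem}\label{thm:prefix}
Every synchronizing finite maximal prefix code $C$ of height $k$ satisfies
\[
 s(C)\le 3(k-1)^2 .
\]
If $a^r\in C$ for a letter $a$, then also $s(C)\le(k-1)(3r-2)$. Reset words within these bounds can be constructed in time polynomial in the explicitly listed code and alphabet.
\end{theorem}

This improves Chadha's bound for every $k\ge3$ and halves the gap between the leading constants. The second bound proves \eqref{eq:conj} whenever $3r<2k$.

A finite maximal prefix code $C$ is a \emph{semaphore code} if $c\in C$ and $ucv\in C$ imply $v=\eps$; see \cite[Section 3.5]{BPR}. Every maximal prefix code with two consecutive lengths is a semaphore code. A semaphore code can, however, have arbitrarily many lengths. For example, give the letters positive weights and end a codeword as soon as its total weight reaches a fixed threshold.

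\begin{theorem}\label{thm:sem}
Every synchronizing finite semaphore code $C$ of height $k$ satisfies
\[
 s(C)\le2(k-1)^2-1 .
\]
If $a^r\in C$ for a letter $a$, then also $s(C)\le r+(r-1)(k+r)$.
\end{theorem}

By Chadha's examples, the first bound is attained for every $k$ and every alphabet.

\begin{theorem}\label{thm:general}
Every synchronizing finite maximal code of height $k$, prefix or not, has a synchronizing pair $(x,y)$ with
\[
 |xy|\le(k-1)(3k+2)<3k^2 .
\]
\end{theorem}

Thus the conditional conclusion of \cite{CD} holds unconditionally. The quadratic order is optimal already for prefix codes \cite{CD}. We do not settle \eqref{eq:conj} for all prefix codes.

\subsection*{Method}

Theorems \ref{thm:prefix} and \ref{thm:general} use the standard method of enlarging preimages on the cycle of one letter \cite{BBP,Steinberg}. Each step in \cite{Chadha} spends about $2k$ letters to change the size of a preimage, up to $k$ letters on a rotation that makes the change positive, and $k$ letters to return to the cycle. Proposition~\ref{prop:positive} shows that about $2k$ letters already give a \emph{positive} change.

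For bounds in terms of the number of states, the analogous saving is due to Dubuc \cite{Dubuc} and Zhu \cite{Zhu}, whose results suggested ours. Our argument is different, and it also gives a short proof of Zhu's extension theorem. Theorem~\ref{thm:sem} has an independent combinatorial proof. It starts from the monotonicity of codeword boundaries, which \cite{Chadha} uses for two lengths.

\section{Finding a positive value}

Let $X\subseteq\Sigma^+$ be a finite set of height $k$, and let $Q$ be the set of proper prefixes of its words. Call $\eps$ the \emph{root} and $|q|$ the \emph{depth} of $q$. For $q\in Q$ and $b\in\Sigma$, draw an edge labelled $b$ from $q$ to $qb$ if $qb\in Q$, and from $q$ to $\eps$ if $qb\in X$. Both edges may exist. For a maximal prefix code this graph is the literal decoder.

We count endpoints of a path as visits, and use three immediate facts.
\begin{itemize}
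\item Every path of length $k-1$ visits the root.
\item Every nonroot state has exactly one incoming edge.
\item The nonempty paths from root to root with no intermediate visit to the root correspond bijectively, by their labels, to the words of $X$.
\end{itemize}

Let $B_w(q,q')$ be the number of paths from $q$ to $q'$ labelled $w$, so that $B_{uv}=B_uB_v$. An \emph{observation} is a function
\[
 h(w)=\lambda B_w\nu ,
\]
where $\lambda$ is a real row vector and $\nu$ a real column vector. Put $N=2k-2$ if $X$ is a maximal prefix code and $\nu$ is constant on the states of depth $k-1$. Put $N=2k-1$ otherwise.

The first lemma extends Chadha's short-detection theorem to arbitrary finite sets, at the cost of one letter.

\begin{lemma}\label{lem:detect}
An observation that is not identically zero is nonzero on some word of length at most $2k-2$.
\end{lemma}

\begin{proof}
Let $n$ be the least length of a word on which $h$ is nonzero, and suppose $n\ge2k-1$. Take commuting indeterminates $\xi_{b,i}$ and put $M_i=\sum_b\xi_{b,i}B_b$. Define
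\[
 G(s,t)=(\lambda M_{s+1}\cdots M_n)(M_{n+1}\cdots M_{n+t}\,\nu)\qquad(0\le s,t\le k).
\]
The coefficients of this polynomial are the values of $h$ on the words of length $n+t-s$. Hence $G(s,t)=0$ for $t<s$, and $G(s,s)\ne0$. So $G$ has rank $k+1$ over the field of rational functions.

The row $\rho_s=\lambda M_{s+1}\cdots M_n$ involves $n-s\ge k-1$ matrices. A path of that length ending at $q=b_1\cdots b_l$ is at the root $l$ steps before its end, and then reads $q$. Therefore
\[
 \rho_s(q)=(\lambda M_{s+1}\cdots M_{n-l})(\eps)\cdot \xi_{b_1,n-l+1}\cdots \xi_{b_l,n}.
\]
The first factor depends on $q$ only through $l$, and the second does not depend on $s$. Thus all the rows $\rho_s$ lie in the span of $k$ fixed rows, one for each depth $l=0,\dots,k-1$. So $G$ has rank at most $k$, a contradiction.
\end{proof}

Let $\pi$ be a probability distribution on $\Sigma$, extended multiplicatively to words. Put
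\[
 H_n=\sum_{|w|=n}\pi(w)h(w),\qquad P_l=\sum_{x\in X,\ |x|=l}\pi(x).
\]
The next lemma is a weighted form of the petal-deletion identity of \cite{CC}. The saving of one letter for prefix codes is a commutative form of the cancellation in \cite[Section 4]{Chadha}.

\begin{lemma}\label{lem:rec}
$H_N=\sum_{l=1}^kP_lH_{N-l}$.
\end{lemma}

\begin{proof}
Give a path from $q$ to $q'$ labelled $w$ the weight $\lambda(q)\pi(w)\nu(q')$. Then $H_n$ is the total weight of the paths of length $n$. Let $H'_n$ and $H''_n$ be the total weights of those visiting the root at least once and at least twice, respectively. Deleting the segment between the first two visits is reversed by inserting it at the first visit. Hence
\begin{equation}\label{eq:delete}
 H''_N=\sum_{l=1}^kP_lH'_{N-l}.
\end{equation}
We have $H'_n=H_n$ for $n\ge k-1$, and $H''_n=H_n$ for $n\ge2k-1$. This settles the case $N=2k-1$.

Now let $N=2k-2$, and let $\omega$ be the value of $\nu$ at depth $k-1$. Put
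\[
 E=\sum_{b\in\Sigma}\ \sum_{bu\in Q,\ |u|=k-2}\lambda(b)\pi(u).
\]
Since $X$ is a maximal prefix code, $X\cap\Sigma^k=(Q\cap\Sigma^{k-1})\Sigma$. In particular, $P_k$ is the sum of $\pi(q)$ over the states of depth $k-1$.

A path of length $k-2$ avoiding the root goes from depth $1$ to depth $k-1$. So $H_{k-2}-H'_{k-2}=E\omega$. A path of length $2k-2$ with just one visit goes from depth $1$ to depth $k-1$, enters the root on an arbitrary letter, and then goes to depth $k-1$. So $H_N-H''_N=EP_k\omega$. Removing the primes in \eqref{eq:delete} therefore adds $EP_k\omega$ to both sides.
\end{proof}

\begin{proposition}\label{prop:positive}
Suppose that $a^r$ is the only power of the letter $a$ in $X$. Let $h$ be an observation, not identically zero, such that for every word $w$
\[
 \text{\rm(i)}\quad h(aw)=h(w),\qquad\qquad
 \text{\rm(ii)}\quad \sum_{j=0}^{r-1}h(wa^j)=0 .
\]
Then $h(w)>0$ for some word $w$ with $|w|\le N$. If $\lambda$ and $\nu$ are rational, such a word can be found in polynomial time.
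\end{proposition}

\begin{proof}
If $h(u)\neq0$ for some $|u|\le N-r$, then (ii) gives $j<r$ with $h(ua^j)>0$, and we are done. Assume from now on that $h$ vanishes on all these words. Then $H_{N-r}=0$ for every $\pi$.

Put $\eta=1/(k+|X|+1)$. Let $\pi(a)=1-\eta$, and share the probability $\eta$ equally among the other letters. By (i), for $1\le l\le k$,
\[
 (1-\eta)^lH_{N-l}=\sum_{w\in a^l\Sigma^{N-l}}\pi(w)h(w).
\]
Substituting this into Lemma~\ref{lem:rec} for every $l\ne r$ gives
\begin{equation}\label{eq:relation}
 \sum_{|w|=N}\kappa(w)h(w)=0,\qquad\text{where}\quad
 \kappa(w)=\pi(w)\Biggl(1-\sum_{\substack{1\le l\le k,\ l\ne r\\ w\in a^l\Sigma^*}}\frac{P_l}{(1-\eta)^l}\Biggr).
\end{equation}
Every word of $X$ whose length is not $r$ contains a letter other than $a$. Therefore
\[
 \sum_{l\ne r}P_l\le|X|\eta<1-k\eta\le(1-\eta)^k,
\]
and every coefficient $\kappa(w)$ is strictly positive. By Lemma~\ref{lem:detect} and (i), there is a word $w_0$ of length exactly $N$ with $h(w_0)\ne0$. Now \eqref{eq:relation} forces $h$ to be positive on some word of length $N$.

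For the algorithm, the usual breadth-first construction of a basis of the span of $\{\lambda B_w:|w|\le n\}$ finds a word of length at most $n$ on which $h$ is nonzero, if there is one \cite[Lemma 7.1]{Chadha}. This supplies $u$ or $w_0$. Only the case $h(w_0)<0$ needs more work.

For $|p|\le N$, let $\Phi(p)$ be the part of the sum \eqref{eq:relation} over the words with prefix $p$. It is an explicit linear combination of at most $k$ numbers of the form
\[
 \pi(p')\,\lambda B_{p'}\Bigl(\sum_b\pi(b)B_b\Bigr)^{N-|p'|}\nu,
\]
where $p'$ is $p$ or a power of $a$. So it can be computed exactly in polynomial time. Since $\Phi(\eps)=0$ and $\Phi(w_0)<0$, we have $\Phi(p)>0$ for one of the words $p$ obtained by changing the last letter of a nonempty prefix of $w_0$. Extend $p$ one letter at a time, keeping $\Phi(p)>0$, until $|p|=N$. Then $h(p)>0$.
\end{proof}

\section{Prefix codes: proof of Theorem \ref{thm:prefix}}

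Fix a letter $a$, and let $a^r$ be its unique power in $C$. The letter $a$ permutes $Z=\{\eps,a,\dots,a^{r-1}\}$ cyclically. Every path of length $k-1$ visits the root, so $Q\cdot a^{k-1}=Z$. Define
\[
 \tau_w:Z\to Z,\qquad \tau_w(z)=z\cdot wa^{k-1}.
\]

\begin{lemma}\label{lem:extend}
For every nonempty proper subset $S$ of $Z$, there is a word $w$ with $|w|\le2k-2$ and $|\tau_w^{-1}(S)|>|S|$.
\end{lemma}

\begin{proof}
Take $\lambda=\one_Z$ and $\nu(q)=\one_S(q\cdot a^{k-1})-|S|/r$. The corresponding observation is
\[
 h(w)=|\tau_w^{-1}(S)|-|S|.
\]
The letter $a$ sends every state of depth $k-1$ to the root. So $\nu$ is constant at that depth, and $N=2k-2$. Condition (i) holds because $a$ permutes $Z$. Condition (ii) holds because, for every $q$, the states $q\cdot a^{j+k-1}$ with $0\le j<r$ run through $Z$. On a reset word, $h$ equals $-|S|$ or $r-|S|$, which is nonzero. Apply Proposition~\ref{prop:positive}.
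\end{proof}

Start from a singleton $S_0\subseteq Z$. The lemma gives words $w_1,\dots,w_m$ and sets $S_i=\tau_{w_i}^{-1}(S_{i-1})$ of strictly increasing size, with $S_m=Z$ and $m\le r-1$. The word
\[
 W=a^{k-1}\,w_ma^{k-1}\,w_{m-1}a^{k-1}\cdots w_1a^{k-1}
\]
sends $Q$ successively into $S_m,S_{m-1},\dots,S_0$. It is a reset word, and
\[
 |W|\le(k-1)+(r-1)(3k-3)=(k-1)(3r-2).
\]
If $r\le k-1$, this is less than $3(k-1)^2$.

If $r=k$, we shorten the first step. The code $\Sigma^k$ is not synchronizing, so $C$ contains a word of length less than $k$. Let $w_1$ be a word of length $k-1$ beginning with that codeword. Every state completes a codeword while reading $w_1$. Hence $Q\cdot w_1$ consists of proper suffixes of $w_1$, and has at most $k-1$ elements. As $|Z|=k$, the map $\tau_{w_1}$ is not injective. Choose $S_0$ so that $|\tau_{w_1}^{-1}(S_0)|\ge2$, and continue as before. Then
\[
 |W|\le(k-1)(3k-2)-(k-1)=3(k-1)^2 .
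\]
The construction uses the algorithm of Proposition~\ref{prop:positive} at most $k-1$ times, so it runs in polynomial time. \qed

\begin{remark}
The same argument reproves Zhu's extension theorem \cite[Theorem 2.3]{Zhu}. Consider a synchronizing automaton with $n$ states in which $a$ has a single cycle $Z$, of length $r$, and $Q\cdot a^\ell=Z$. Define $h$ as in Lemma~\ref{lem:extend}, with $\ell$ in place of $k-1$. By the usual dimension argument, $h$ is nonzero on a word of length less than $n$. The Cayley--Hamilton theorem for $\sum_b\pi(b)B_b$ gives a relation $H_n=\sum_{l=1}^nP_lH_{n-l}$. The characteristic polynomial of $B_a$ is $t^n-t^{n-r}$, so $P_l\to0$ for $l\ne r$ as $\eta\to0$. For small $\eta$, the coefficients in \eqref{eq:relation}, with $N$ and $k$ replaced by $n$, are again positive. Hence $h(w)>0$ for some $|w|\le n$.
\end{remark}

\section{Semaphore codes: proof of Theorem \ref{thm:sem}}

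Let $C$ be a synchronizing finite semaphore code with $a^r\in C$. In an infinite word, exactly one codeword starts at each position $t$. Let $F(t)$ be the position where it ends; positions lie between letters. The semaphore condition has two consequences.

\begin{itemize}
\item[(S1)] $F$ is nondecreasing. Indeed, $F(t+1)<F(t)$ would place one codeword strictly inside another.
\item[(S2)] If $y$ is a suffix of a codeword, then no proper prefix of $y$ is a codeword. Hence every right-infinite word has a unique prefix $z$, possibly empty, with $yz\in C$.
\end{itemize}

A \emph{chain} is a sequence of words $y_i$, called \emph{pieces}, such that $y_iy_{i+1}\in C$ for all consecutive indices. Pieces may be empty. A chain records two interlacing parsings of the concatenation of its pieces.

\begin{lemma}\label{lem:chain}
Let $y_0,\dots,y_m$ be a chain with $|y_0|=1$, $m$ odd and $y_m=\eps$. Then $W=y_0\cdots y_m$ is a reset word.
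\end{lemma}

\begin{proof}
Extend $W$ to an infinite word, and write $m=2n+1$. The two parsings give $F^n(1)=|W|=F^n(F(0))$. For every state $q$, the word $qy_0y_1$ ends with a codeword, so it is not a proper prefix of a codeword. The decoder started at $q$ therefore returns to the root at some time $t$ with $1\le t\le F(0)$. By (S1), $F^n(t)=|W|$. Thus $q\cdot W=\eps$.
\end{proof}

The main step is that the offset between two parsings can always be increased by a disturbance confined to a single codeword.

\begin{lemma}\label{lem:step}
For every $1\le j<r$, there are an integer $j'$ with $j<j'\le r$ and words $u,v$ such that one of the following sequences is a chain:
\[
 \text{\rm(I)}\quad a^j,\ u,\ v,\ a^{r-j'},\ a^{j'};
 \qquad\qquad
 \text{\rm(II)}\quad a^j,\ a^{r-j},\ u,\ v,\ a^{j'}.
\]
\end{lemma}

\begin{proof}
Fix $j$. For $0\le j'\le r$, an \emph{excursion to $j'$} is a chain $(y_i)_{i\in\Z}$ such that
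\[
 (y_{2n},y_{2n+1})=
 \begin{cases}(a^j,a^{r-j})&\text{for }n\ll0,\\ (a^{j'},a^{r-j'})&\text{for }n\gg0.\end{cases}
\]
The \emph{weight} $\wt$ of a word or an excursion is its number of letters different from $a$.

\smallskip
\emph{Step 1: choosing an excursion.}
Let $x$ be a bi-infinite word of finite weight. For $t\in\Z$, let $\theta_t:\Z\to\Z$ be the parsing determined by $\theta_t(n)=t+nr$ for $n\ll0$ and $\theta_t(n+1)=F(\theta_t(n))$. There is an integer $\varphi(t)$ with $\theta_t(n)=\varphi(t)+nr$ for $n\gg0$, and $\varphi(t+r)=\varphi(t)+r$. By (S1),
\[
 \theta_t(n)\le\theta_{t+j}(n)\le\theta_t(n+1).
\]
So these two parsings cut $x$ into an excursion to $\varphi(t+j)-\varphi(t)$. Conversely, every excursion arises in this way from the concatenation of its pieces.

If $x$ contains a reset word, the two parsings eventually have the same boundaries. They then give an excursion to $0$ or $r$. So excursions to values other than $j$ exist. Let $e$ be their least weight. Then $e\ge1$, since an excursion of weight zero goes to $j$.

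For every $x$, the function $t\mapsto\varphi(t+j)-\varphi(t)$ has period $r$, and
\[
 \sum_{t=0}^{r-1}\bigl(\varphi(t+j)-\varphi(t)\bigr)=jr .
\]
If one of its values differs from $j$, then one exceeds $j$. We may therefore fix an excursion $(y_i)$ of weight $e$ to some $j'>j$.

Let $u=y_i$ be its first piece of positive weight, and let $v=y_{i+1}$. Then $y_{i-1}=a^l$, where $l=j$ if $i$ is odd and $l=r-j$ if $i$ is even. If $\wt(uv)=e$, all other pieces are powers of $a$. We then obtain (I) for odd $i$ and (II) for even $i$. It remains to rule out $\wt(uv)<e$.

\smallskip
\emph{Step 2: a consequence of minimality.} We claim that
\begin{equation}\label{eq:light}
 \text{if $a^l,u',v'$ is a chain and $\wt(u'v')<e$, then $v'a^{r-l}\in C$.}
\end{equation}
By (S2), $v'a^m\in C$ for some $m\ge0$. The semaphore condition gives $m\le r$. So the chain $a^l,u',v',a^m$, with $u'$ at index $i$, extends in both directions by powers of $a$ to an excursion. Its weight is less than $e$, so it is an excursion to $j$. This says that $m=r-l$, proving \eqref{eq:light}.

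\smallskip
\emph{Step 3: removing $u$.} Suppose that $\wt(uv)<e$. Using (S2), let $z$ be the prefix of $va^\infty$ with $a^{r-l}z\in C$, and let $z'$ be the prefix of $za^\infty$ with $uz'\in C$. Since $\wt(z')\le\wt(z)\le\wt(v)$, we may apply \eqref{eq:light} to the three chains
\[
 (a^l,u,v),\qquad(a^l,a^{r-l},z),\qquad(a^l,u,z').
\]
It shows that $va^{r-l}$, $za^{r-l}$ and $z'a^{r-l}$ are codewords.

If $|z|<|v|$, then $uz$ is a proper prefix of the codeword $uv$. Hence $z'=za^m$ with $m\ge1$. But then $za^{r-l}$ is a proper prefix of $z'a^{r-l}$, which is impossible. So $z=va^m$ for some $m\ge0$. Comparing the codewords $va^{r-l}$ and $za^{r-l}$ gives $m=0$.

Thus $a^{r-l}v\in C$. Replacing the piece $u$ by $a^{r-l}$ now gives an excursion to $j'$ of weight less than $e$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sem}]
Call a chain of type (I) or (II) a \emph{step}, and let its \emph{cost} be the total length of its first four pieces. Since $uv\in C$, the cost is at most $k+r-1$ for type (I) and at most $k+r$ for type (II).

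Start with $y_0=a$. Join steps by identifying the last piece of one with the first piece of the next. After at most $r-1$ steps we reach the piece $a^r$ at an even index. Append the piece $\eps$. Lemma~\ref{lem:chain} gives
\[
 s(C)\le(r-1)(k+r)+r .
\]
For $r\le k-1$, this is at most $(k-2)(2k-1)+(k-1)=2(k-1)^2-1$.

For $r=k$ we make three savings. First, a step of type (II) has $|u|\le j$ and $|v|\le k-j'$, so $|uv|\le k-1$. Hence every step costs at most $2k-1$.

Second, in the last step $j'=k$, and the fourth piece is empty for both types. That piece has odd index, so the chain can stop there.

Third, we change the start. Since $C\ne\Sigma^k$, the minimum codeword length $m$ is less than $k$. Some codeword $by$ of length $m$, with $b\in\Sigma$, has $ya\notin C$. Otherwise, repeatedly deleting the first letter and appending $a$ would give $a^m\in C$. As $y$ is shorter than every codeword, $ya^j\in C$ for some $2\le j\le k$. If $j=k$, then $y=\eps$, and $b$ is a reset word by Lemma~\ref{lem:chain}. Otherwise start with the chain $b,y,a^j$. At most $k-2$ steps remain, so
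\[
 s(C)\le(k-1)+(k-2)(2k-1)=2(k-1)^2-1. \qedhere
\]
\end{proof}

\section{Arbitrary maximal codes: proof of Theorem \ref{thm:general}}

Let $X$ be a synchronizing finite maximal code of height $k$. We use Sch\"utzenberger's theorem that a maximal code is \emph{complete}: every word is a factor of a word of $X^*$ \cite[Section 2.5]{BPR}. In the factorization of a word of $X^*$, every factor of length $k-1$ contains a codeword boundary, possibly at one of its ends.

Fix a letter $a$. Completeness applied to $a^{2k-1}$ shows that some power $a^r$ lies in $X$. It is unique because $X$ is a code. Put
\[
 g=2k-1-r\ \ge\ k-1 .
\]
We write $[\,\cdot\,]$ for the indicator of a condition, and $|T|$ for the sum of the entries of a matrix or vector $T$.

\subsection*{Compression to the cycle}

We use the compression of \cite{CC}, with a shorter padding. For $i,j\in\Z/r\Z$ and $q\in Q$, put $R(i,j)=[\,j=i+1\,]$ and
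\[
 \Lambda(i,q)=[\,q=a^m\text{ for some }m\equiv i\,],\qquad
 \Gamma(q,j)=\#\{l\ge1:\ qa^l\in X,\ l\equiv-j\}.
\]
All congruences are modulo $r$. Define the $r\times r$ matrix $T_w=\Lambda B_w\Gamma$.

\begin{lemma}\label{lem:compress}
For all words $u,v,w$, the following hold.
\begin{itemize}
\item[\rm(a)] $T_w(n,-n')=[\,a^nwa^{n'}\in X^*\,]$ for all $n,n'\ge k-1$. In particular, $T_w$ is a zero-one matrix, $T_\eps=I$, $T_{aw}=RT_w$ and $T_{wa}=T_wR$.
\item[\rm(b)] $T_{ua^nv}=T_uR^nT_v$ for all $n\ge g$.
\item[\rm(c)] $|T_w|=r$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n\ge k-1$. A path from $q$ labelled $a^n$ first visits the root after $l\le k-1$ steps. Here $l=0$ if $q=\eps$, and $qa^l\in X$ with $l\ge1$ otherwise. The path then reads some copies of $a^r$ and ends at a state $a^m$, with $m\le k-1$. So $B_{a^n}(q,a^m)$ counts the possible values of $l$ with $l+m\equiv n$ and $l+m\le n$.

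The entry $(\Gamma R^n\Lambda)(q,a^m)$ counts those with $l+m\equiv n$. All other columns of both matrices vanish. If $n\ge g$, then $l+m\le2k-2<n+r$, so the congruence implies the inequality. Thus $B_{a^n}=\Gamma R^n\Lambda$, which proves (b).

If $l=0$ or $m=0$, the inequality holds for every $n\ge k-1$. Hence the root row of $B_{a^n}$ is $\Lambda(n,\cdot)$, and the root column of $B_{a^{n'}}$ is $\Gamma(\cdot,-n')$. It follows that $T_w(n,-n')=B_{a^nwa^{n'}}(\eps,\eps)$. This is the number of factorizations of $a^nwa^{n'}$ over $X$, which proves (a). Padding with copies of $a^r$ also gives
\begin{equation}\label{eq:pad}
 a^iwa^j\in X^*\ \Longrightarrow\ T_w(i,-j)=1\qquad(i,j\ge0).
\end{equation}

Completeness applied to $a^{k-1}wa^{k-1}$ gives $i,j$ with $a^iwa^j\in X^*$. So $T_w\ne0$. Any $r$ consecutive powers of $R$ sum to the all-ones matrix, and (b) yields
\[
 \sum_{n=g}^{g+r-1}|T_{wa^nw}|=|T_w|^2 .
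\]
If $w$ maximizes $|T_w|$, this gives $|T_w|\le r$. If $w$ minimizes it, this gives $|T_w|\ge r$. This proves (c).
\end{proof}

\subsection*{A large column and a large row}

Let $(x_0,y_0)$ be any synchronizing pair, and put $z=x_0y_0$. By Lemma~\ref{lem:compress}(a),
\[
 T_z(n,-n')=[\,a^nx_0\in X^*\,]\,[\,y_0a^{n'}\in X^*\,]\qquad(n,n'\ge k-1).
\]
So the ones of $T_z$ form a rectangle, with $p$ rows and $p'$ columns, say. By (c), $pp'=r$.

\begin{lemma}\label{lem:column}
For each $j\in\Z/r\Z$, there is a word $x=w_ma^gw_{m-1}\cdots a^gw_1$, with $0\le m\le p-1$ and all $|w_i|\le2k-1$, such that column $j$ of $T_x$ has at least $p$ ones. The same holds for any prescribed row, with $p'$ in place of $p$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a zero-one column with $0<|\sigma|<p$, and put $h(w)=|T_w\sigma|-|\sigma|$. By (c),
\[
 h(w)=(\one^{\mathsf T}\Lambda)\,B_w\,\Gamma\Bigl(\sigma-\frac{|\sigma|}{r}\one\Bigr),
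\]
so $h$ is an observation. It satisfies (i) because $T_{aw}=RT_w$. It satisfies (ii) because $T_{wa}=T_wR$ and $\sum_{i=0}^{r-1}R^i\sigma=|\sigma|\one$. Some rotation $R^i\sigma$ has a one at the index of a nonzero column of $T_z$, and then $h(za^i)\ge p-|\sigma|>0$. Proposition~\ref{prop:positive} therefore gives a word $w$ with $|w|\le2k-1$ and $|T_w\sigma|>|\sigma|$.

If $p=1$, take $x=\eps$. Otherwise apply this to the $j$th unit vector to obtain $w_1$. At each later stage, let $\sigma$ be $R^g$ times column $j$ of $T_v$, where $v$ is the current word. By (b), column $j$ of $T_{wa^gv}$ is $T_w\sigma$. So at most $p-1$ stages suffice.

For rows, apply the result to the reversed code. By (a), its matrix for the reversal of $w$ has $(i,j)$ entry $T_w(-j,-i)$. Reversal thus exchanges rows with columns, and $p$ with $p'$.
\end{proof}

\subsection*{The synchronizing pair}

By Lemma~\ref{lem:column}, choose $x$ so that column $0$ of $T_x$ has at least $p$ ones. Choose $y$ so that row $g$ of $T_y$ has at least $p'$ ones. We have
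\[
 T_{xa^gy}(i,j)=\sum_{l\in\Z/r\Z}T_x(i,l)\,T_y(l+g,j).
\]
The terms with $l=0$ already contribute at least $pp'=r$ to $|T_{xa^gy}|=r$. Hence
\begin{equation}\label{eq:phase}
 T_x(i,l)\,T_y(l+g,j)=0\qquad\text{for all $i,j$ and all $l\not\equiv0$.}
\end{equation}

Let $L$ be the largest multiple of $r$ with $0\le L\le k-1$. Suppose that a word of $X^*$ contains the factor $a^{k-1}xa^gya^{k-1}$. We claim that its factorization has a boundary at offset $L$ in the displayed run $a^g$.

Each of the three displayed runs contains a boundary. Let $l_1$ and $l_2$ be the offsets of the first and last boundaries in the middle run. Then
\[
 l_1\le k-1,\qquad l_2\ge g-(k-1)=k-r,
\]
and all codewords between these two boundaries equal $a^r$. Moreover, $a^ixa^{l_1}\in X^*$ and $a^{g-l_1}ya^j\in X^*$ for some $i,j\ge0$. By \eqref{eq:pad}, $T_x(i,-l_1)=T_y(g-l_1,-j)=1$. So \eqref{eq:phase} gives $l_1\equiv0$, and hence $l_2\equiv0$. The two inequalities now give $l_1\le L\le l_2$. Every multiple of $r$ between $l_1$ and $l_2$ is a boundary, which proves the claim.

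Since $T_{xa^gy}\ne0$, there are $n,n'\in\{k-1,\dots,k+r-2\}$ with $a^nxa^gya^{n'}\in X^*$. By the claim, both words of the pair
\[
 \bigl(a^nxa^L,\ a^{g-L}ya^{n'}\bigr)
\]
lie in $X^*$, and the pair is synchronizing.

It remains to bound its length. If $r=1$, then $x=y=\eps$, and the length is $4(k-1)\le(k-1)(3k+2)$. If $r\ge2$, at least one of $p,p'$ exceeds $1$. Also $p+p'-2\le pp'-1=r-1$. Hence
\[
 |xa^gy|\le(p+p'-2)(2k-1+g)\le(r-1)(4k-2-r).
\]
The total length is therefore at most
\[
 (r-1)(4k-2-r)+2(k+r-2)=(r-1)(4k-r)+2(k-1).
\]
This expression increases with $r$ for $r\le k$. At $r=k$ it equals $(k-1)(3k+2)$. \qed

\end{document}
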